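\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Stochastic Coefficient of Restitution --- Exact Laws and the
Arithmetic of the Length Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically the statistics of the coefficient of restitution
$\epsilon$ of two vibrating elastic rods. For a length ratio $p/q$ in lowest
terms we prove that $1/(p+q-1)\le\epsilon\le p+q-1$, whatever the vibrations,
and that in slow hard core collisions $\epsilon$ becomes uniform on this
interval. For irrational ratios $\epsilon$ diverges instead, typically as the
cube root of the ratio of temperature to impact energy. We also find the limit
law of fast collisions for length ratios of at least $1/2$, and the exact
distribution at every temperature for the ratio $1/2$.
\end{abstract}

Colliding elastic bodies exchange kinetic energy with their internal
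vibrations, so their coefficient of restitution $\epsilon$ fluctuates. For two
rods with length ratio $\gamma\le1$, Giese~\cite{Giese} reduced the problem to
a delay equation driven by thermal noise (see also~\cite{GZ}). Aspelmeier, Giese
and Zippelius~\cite{AGZ} obtained its hard core limit, stated detailed balance,
and used the equation to simulate a granular gas. Two cases have been solved:
cold rods have $\epsilon=\gamma$~\cite{Gold,Giese}, and equal hard rods have
$\epsilon=1$ in any vibrational state~\cite{AGZ}. Otherwise the distribution of
$\epsilon$ has, to our knowledge, only been computed numerically. These
computations suggested that all values of $\epsilon$ become equally likely at
high temperature~\cite{AGZ}. General arguments show that $\epsilon>1$ is
improbable in macroscopic impacts~\cite{Tasaki}, but do not give the
distribution.

Here we obtain distributions from the equation itself. The control parameter is
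the ratio of the translational energy $E_{tr}$ to the bath temperature
$T_{bath}$. There are four results. (1) For rational $\gamma$, $\epsilon$ obeys
{\em deterministic} bounds that depend only on the sum of numerator and
denominator. They hold for any stiffness of the exponential potential and are
sharp for hard rods. (2) As $E_{tr}/T_{bath}\to0$, $\epsilon$ becomes uniform
between these bounds. This proves the observation of~\cite{AGZ} for rational
$\gamma$ and identifies the interval. For almost every $\gamma$, however,
$\epsilon=(T_{bath}/E_{tr})^{1/3+o(1)}$, and for badly approximable $\gamma$ we
find all limit laws. (3) As $E_{tr}/T_{bath}\to\infty$ with
$\frac12\le\gamma<1$, the fluctuations about the cold value follow an explicit
non-Gaussian law. (4) For $\gamma=\frac12$ the distribution is given by an
explicit integral at {\em all} temperatures.

\section*{The model}

We use the scaled variables of~\cite{Giese}. The fundamental periods of the
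rods are $\Gamma_1=1+\gamma$ and $\Gamma_2=1+1/\gamma$, so that
$\Gamma_1/\Gamma_2=\gamma$ and $1/\Gamma_1+1/\Gamma_2=1$. The free vibrations of
the facing ends are continuous functions $Q_i$ of period $\Gamma_i$, and
$Q=Q_1+Q_2$. The rods arrive from infinity with relative speed $v>0$. Let
$W(t)$ be the velocity change up to time $t$, with $W(-\infty)=0$. The gap
between the ends is
\begin{equation}\label{gap}
g(t)=z-Z(t)+\int_{-\infty}^tK(t-s)\,dW(s),\qquad Z(t)=vt+Q(t),
\end{equation}
where $z$ is a constant and
$K(x)=1+\lfloor x/\Gamma_1\rfloor+\lfloor x/\Gamma_2\rfloor$ for $x\ge0$. The
rods separate with speed $v'=W_\infty-v$, where $W_\infty=W(+\infty)$, and
$\epsilon=v'/v$.

For the exponential potential the equation of motion of~\cite{Giese} is
$\dot W=e^{-g}$, with $v$ equal to the stiffness parameter $\kappa$ used there.
In the hard core limit~\cite{AGZ} it becomes
\begin{equation}\label{hard}
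W(t)=\sup_{s\le t}\Big[Z(s)-z-\sum_{i=1,2}\sum_{j\ge1}W(s-j\Gamma_i)\Big]^+ ,
\end{equation}
which is solved on successive intervals of length $\Gamma_1$. By Skorokhod's
lemma, (\ref{hard}) says that $g\ge0$ and that $W$ is continuous,
nondecreasing, and grows only at {\em contact times}, where $g=0$. The
collision begins at $t_0=\inf\{t:Z(t)>z\}$.

Two consequences of (\ref{hard}) are used throughout. First, the integral in
(\ref{gap}) is nondecreasing in $t$. Every contact time $t$ is therefore a
{\em record time}, meaning that $Z(s)\le Z(t)$ for all $s\le t$. Second, let
$P$ be a positive multiple of $\Gamma_1$ and set $K=0$ on the negative axis.
Then $K(x)-K(x-P)\ge1$ for $x\ge0$, so
$g(t)-g(t-P)\ge W(t)-Z(t)+Z(t-P)$. Hence
\begin{equation}\label{lag}
W(t)\le Z(t)-Z(t-P)\qquad\mbox{at every contact time }t.
\end{equation}

For thermal rods the $Q_i$ are independent stationary Gaussian processes with
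the increments of Brownian bridges~\cite{Giese,AGZ}. Since (\ref{hard}) is
homogeneous, we may choose units in which
\begin{equation}\label{noise}
\big\langle[Q_i(t+s)-Q_i(t)]^2\big\rangle=s\,(1-s/\Gamma_i)\quad
(0\le s\le\Gamma_i),\qquad v=\sqrt{2E_{tr}/T_{bath}} .
\end{equation}
All probabilistic statements below refer to (\ref{hard}) and (\ref{noise}).
A change of $z$ amounts to a shift of time, so the law $P_v$ of $v'$ does not
depend on $z$. We are therefore free to average over $z$.

\section*{Commensurate rods}

Let $\gamma=p/q$ in lowest terms, and put $N=p+q$ and $n=N-1$. {\em For
arbitrary continuous vibrations, and for both the exponential and the hard core
interaction,}
\begin{equation}\label{bounds}
\frac1{p+q-1}\le\epsilon\le p+q-1 .
\end{equation}
{\em A hard core collision is over by the time $t_0+N$.}

To prove this, note that $N=q\Gamma_1=p\Gamma_2$ is a period of $Q$. Moreover
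$K(x+N)=K(x)+N$, and $1\le K\le n$ on $[0,N)$. Therefore
\begin{equation}\label{D}
D(t):=g(t)-g(t-N)=-vN+\int_{-\infty}^t\min\{K(t-s),N\}\,dW(s).
\end{equation}
With $W_-(t)=W(t-N)$ it follows that
\begin{equation}\label{sandwich}
W+nW_-\le D+vN\le nW+W_- .
\end{equation}

For the exponential potential, $\dot W_-=\dot We^{D}$. Inserting
(\ref{sandwich}) gives
\[
\dot We^{W}\le e^{vN}\dot W_-e^{-nW_-},\qquad
e^{vN}\dot W_-e^{-W_-}\le\dot We^{nW}.
\]
Each side is a total derivative. The first inequality shows that $W$ is
bounded. Integrating both over all times and summing geometric series, we find
\begin{equation}\label{means}
\Big(\frac1n\sum_{j=1}^ne^{-jW_\infty}\Big)^{-1}\le e^{vN}\le
\frac1n\sum_{j=1}^ne^{jW_\infty}.
\end{equation}
Both means lie between $e^{W_\infty}$ and $e^{nW_\infty}$. Thus
$W_\infty\le vN\le nW_\infty$, which is (\ref{bounds}). For $p=q=1$ this gives
$\epsilon=1$ at every stiffness.

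For the hard core, (\ref{lag}) with $P=N$ gives $W_\infty\le vN$. Since
$g(t_0)=0$, we have $D(t_0+N)\ge0$. Since $W(t_0)=0$, (\ref{sandwich}) then
gives $vN\le nW_\infty$. Finally, the kernel in (\ref{D}) is nondecreasing and
at least $1$. For $t>t_0+N$ this implies
\[
g(t)\ge D(t)\ge D(t_0+N)+W(t)-W(t_0+N)\ge W(t)-W(t_0+N).
\]
So $W(t)=W(t_0+N)$ at every later contact time, and $W$ has stopped growing.
This last argument works with any contact time in place of $t_0$.

\section*{Slow collisions of commensurate rods}

{\em For $\gamma=p/q<1$ and $v\to0$, the law of $\epsilon$ converges in total
variation to the uniform law on $[1/n,n]$.} In particular, neither bound in
(\ref{bounds}) can be improved.

A continuous Gaussian process on a compact space whose increments all have
positive variance almost surely has a unique maximizer
\cite[Lemma 2.6]{KP}. Because $p$ and $q$ are coprime, this applies to $Q$ on
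the circle of length $N$. Call the maximizer $t_*$ and consider the windows
$I_j=t_*+jN+[-\frac14,\frac14]$. With probability tending to one, $\max Q$
exceeds the supremum of $Q$ outside the windows by more than $vN$. All record
times, and hence all contacts, then lie in the windows. We work on this event.

The maximum of $Z$ increases by exactly $vN$ from one window to the next. Label
the windows so that $I_0$ is the first in which $Z$ exceeds $z$, and write the
excess as $w_0=uvN$. If $z$ is drawn uniformly from $[0,vN)$, then $u$ is
uniform on $(0,1]$ and independent of $Q$. The memory terms of (\ref{hard})
vanish in $I_0$, so $W$ grows there by $w_0$.

Now $K(N+x)$ equals $N+1$ for $0\le x\le\frac12$ and $N-1$ for
$-\frac12\le x<0$. For $t\in I_0$, (\ref{gap}) therefore gives
\[
g(t+N)=\big[g(t)+W(t)\big]+nw_0-vN+\big[W(t+N)-w_0\big].
\]
The first bracket is nonnegative and vanishes at $t_0$. By Skorokhod's lemma,
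$W$ grows in $I_1$ by $(vN-nw_0)^+$, {\em whatever the shape of the noise}.
Later windows contribute nothing, since $t_0+N\in I_1$. Hence
\begin{equation}
\epsilon=N\big[u+(1-nu)^+\big]-1=
\begin{cases}n-N(n-1)u,&u\le1/n,\\ Nu-1,&u\ge1/n.\end{cases}
\end{equation}
Each branch maps its interval linearly onto $[1/n,n]$, so $\epsilon$ is
uniform.

\section*{Slow collisions of incommensurate rods}

{\em For every irrational $\gamma$, $\epsilon\to\infty$ in probability as
$v\to0$. Suppose that for each $\alpha>0$ there is $c>0$ with
$|j\gamma-i|\ge cj^{-1-\alpha}$ for all integers $i$ and $j\ge1$. Then}
\begin{equation}\label{third}
\frac{\ln\epsilon}{\ln(T_{bath}/E_{tr})}\longrightarrow\frac13
\qquad\mbox{\em in probability.}
\end{equation}
The condition holds for almost every $\gamma$ and, by Roth's theorem, for every
algebraic irrational.

If it also holds with $\alpha=0$, then $\gamma$ is called badly approximable,
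and we can say more. Let ${\cal R}_1,{\cal R}_2$ be independent two-sided
three-dimensional Bessel processes started at $0$. For a planar lattice
$\Lambda$ define
\[
m(\delta)=\min_s\,[{\cal R}_1(s)+{\cal R}_2(s+\delta)],\qquad
G_\Lambda(\delta)=\min_{(\tau,\eta)\in\Lambda,\ \tau>0}
[\tau+m(\delta-\eta)]-m(\delta).
\]
{\em For badly approximable $\gamma$, the lattices
$\Lambda_v=\{(v^{2/3}j\Gamma_1,\,v^{-2/3}(j\Gamma_1-i\Gamma_2)):
i,j\in\mathbb Z\}$, $v\le1$, form a precompact family. If $\Lambda_v\to\Lambda$
along a sequence $v\to0$, then}
\begin{equation}\label{lattice}
P_v\big(v'>xv^{1/3}\big)\longrightarrow\frac1{\Gamma_1\Gamma_2}
\Big\langle\int_{-\infty}^{\infty}\big(G_\Lambda(\delta)-x\big)^+d\delta
\Big\rangle\qquad(x>0),
\end{equation}
{\em and the limit is a probability law on $(0,\infty)$.} The use of rescaled
lattices is borrowed from the theory of free paths in the periodic Lorentz
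gas~\cite{MS}.

We first describe the noise near its maximum. Let $Q_i$ be maximal at
$\theta_i$, and put $R_i(s)=Q_i(\theta_i)-Q_i(\theta_i+s)$. By Vervaat's
theorem~\cite{Vervaat}, $R_i$ on $[0,\Gamma_i]$ is a Brownian excursion. Near
its two ends its law is absolutely continuous with respect to that of two
independent Bessel processes, and in between it stays away from zero.
Consequently, as $h\to0$, $R_i(h^2s)/h$ converges in law to ${\cal R}_i$,
locally uniformly, and for each $C$
\begin{equation}\label{bessel}
\sup_{|s|\le Ch^2}R_i(s)=O_P(h),\qquad
\sup\{|s|\le\Gamma_i/2:R_i(s)\le Ch\}=O_P(h^2).
\end{equation}
Here $Y=O_P(h)$ means that $Y/h$ is bounded in probability.

Let $\Delta(k)$ be the covering radius of the points $j\Gamma_1$,
$1\le j\le k$, on the circle of length $\Gamma_2$. Choose $k=k(v)$ such that
$h:=vk+\sqrt{\Delta(k)}\to0$. Every time $t$ is preceded, within
$(k+1)\Gamma_1$, by a time at which $Q_1$ is maximal and which lies within
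$\Delta$ of a maximizer of $Q_2$. If $t$ is a record time, comparing $Z$ at the
two times gives
\[
R_1(t-\theta_1)+R_2(t-\theta_2)\le v(k+1)\Gamma_1+\sup_{|s|\le\Delta}R_2(s)
=O_P(h).
\]
By (\ref{bessel}) there is thus a radius $\rho=O_P(h^2)$ such that every record
time is within $\rho$ of $\theta_i$ modulo $\Gamma_i$, for both $i$.

By the pigeonhole principle, some $P=j\Gamma_1$ with $1\le j\le k$ lies within
$\Gamma_2/k\le2\Delta$ of a multiple of $\Gamma_2$. With this $P$, (\ref{lag})
yields
\begin{equation}\label{upper}
W_\infty\le vk\Gamma_1+\sup_{|s|\le\rho+2\Delta}R_2(s)=O_P(h).
\end{equation}

For a lower bound, divide time into {\em passes} of length $\Gamma_1$ centred
at $\theta_1+j\Gamma_1$. Let $d_j=\theta_1+j\Gamma_1-\theta_2$ modulo
$\Gamma_2$, and define the continuous periodic functions
\begin{align*}
m_v(d)&=\min_{|s|\le\Gamma_1/2}[R_1(s)+R_2(s+d)-vs],\\
G(d)&=\min_{j\ge1}[vj\Gamma_1+m_v(d-j\Gamma_1)]-m_v(d).
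\end{align*}
The maximum of $Z$ in pass $j$ is $Y_j={\rm const}+vj\Gamma_1-m_v(d_j)$. It
exceeds the maximum over all earlier passes by $G(d_j)$.

Let $J$ be the first pass with $Y_J>z$, and let $X=Y_J-z$. No memory term acts
during this pass, so $W$ equals $X$ at its end, and $W_\infty\ge X$. For
$x\ge0$, the levels $z$ for which $J=j$ and $X>x$ fill an interval of length
$(G(d_j)-x)^+$. We average $z$ over a long range. There are $1/(v\Gamma_1)$
passes per unit of $z$, and the $d_j$ are equidistributed by Weyl's theorem.
Hence
\begin{equation}\label{over}
{\rm Prob}(X>x)=\Big\langle\frac1{v\Gamma_1\Gamma_2}
\int_{-\Gamma_2/2}^{\Gamma_2/2}\big(G(d)-x\big)^+dd\Big\rangle .
\end{equation}
At $x=0$ the quantity in brackets equals $1$ for every realization.

If $G(d_j)>0$, pass $j$ contains a record time, so $|d_j|\le2\rho$. As the
$d_j$ are dense, $G\le0$ outside $[-2\rho,2\rho]$. Now (\ref{over}) gives
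${\rm Prob}(X\le x)\le\langle\min\{1,4\rho x/(v\Gamma_1\Gamma_2)\}\rangle$, and
therefore
\begin{equation}\label{lower}
1/W_\infty\le1/X=O_P(h^2/v).
\end{equation}

For any irrational $\gamma$ we have $\Delta(k)\to0$. Taking
$k=\lceil v^{-1/2}\rceil$ in (\ref{lower}) shows that $W_\infty/v\to\infty$.
Next, $\Gamma_2/2k\le\Delta(k)\le2\Gamma_2/q_*$, where $q_*$ is the largest
continued fraction denominator of $\gamma$ not exceeding $k$. Under the
Diophantine condition $q_*=k^{1-o(1)}$. The choice $k=\lceil v^{-2/3}\rceil$
then gives $h=v^{1/3+o(1)}$, and (\ref{upper}) and (\ref{lower}) prove
(\ref{third}).

Now let $\gamma$ be badly approximable, and let $c$ denote positive constants.
Then $q_*\ge ck$, and we may take $h=v^{1/3}$ in all estimates. We claim that
$W_\infty=X$ with probability tending to one. Two passes that contain contacts
both have $|d_j|\le2\rho$, so their indices differ by at least $c/\rho$. Suppose
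that a contact occurs a time $s$ after the end of pass $J$. Since
$K(x)\ge x-1$, (\ref{gap}) requires
\[
X(s-1)\le v(s+\Gamma_1)+\max Q-\min Q .
\]
But $1/X=O_P(v^{-1/3})$ and $1/s=O_P(v^{2/3})$, uniformly over such contacts.
The inequality thus fails with probability tending to one, which proves the
claim. It remains to take the limit in (\ref{over}).

Points of $\Lambda_v$ with $j\ne0$ satisfy $|\tau\eta|\ge c$, while nonzero
points with $j=0$ recede to infinity. By Mahler's criterion the family is
precompact, and no limit lattice has a nonzero point on an axis. Put
$d=h^2\delta$. Then $G(h^2\delta)/h$ has the form of $G_{\Lambda_v}(\delta)$,
with $m(\delta)$ replaced by $m_v(h^2\delta)/h$ on the central period and by
$+\infty$ outside it.

Pass to a subsequence and use Skorokhod's representation theorem. We may then
assume that the rescaled $R_i$ converge almost surely, and that $\rho/h^2$ and
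the rescaled sublevel sets in (\ref{bessel}) remain bounded. The term $vs/h$
tends to zero uniformly. So $m_v(h^2\delta)/h\to m(\delta)$ locally uniformly,
with bounded sublevel sets. For bounded $\delta$ only lattice points in a fixed
compact set compete for the minimum, and none crosses the axis $\tau=0$ in the
limit. Hence $G(h^2\delta)/h\to G_\Lambda(\delta)$ locally uniformly, and the
positive parts are supported in a bounded interval. The bracket in (\ref{over})
is at most $1$, and $h^3=v$. Bounded convergence now gives (\ref{lattice}),
with total mass $1$ at $x=0$.

\section*{Fast collisions}

{\em For $\frac12\le\gamma<1$ and $v\to\infty$,}
\begin{equation}\label{fast}
v\,(\epsilon-\gamma)\longrightarrow\sqrt{\frac{1-\gamma^2}{2\gamma}}\,
\Big(\chi+\sqrt{2\gamma-1}\;\xi\Big)
\end{equation}
{\em in law and with convergence of all moments. Here $\xi$ is standard normal,
and $\chi$ is independent of it with the Maxwell density
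$\sqrt{2/\pi}\,x^2e^{-x^2/2}$, $x>0$.} In particular
$\langle\epsilon\rangle-\gamma\sim
[2(1-\gamma^2)T_{bath}/(\pi\gamma E_{tr})]^{1/2}$.

Fix $Q$, take $z=0$, and let $C=\max Q-\min Q$. As $v\to\infty$, both $t_0$ and
$e:=\sup_{s\le t}[Z(s)-Z(t)]$ tend to zero. We measure time from $t_0$. On
$[0,\Gamma_1]$, (\ref{hard}) gives $Z\le W\le Z+e$. Since
$\Gamma_2\le2\Gamma_1$, only one memory term acts on $[\Gamma_1,\Gamma_2]$.
There $g\ge0$ implies
\[
W_\infty\ge Z(t)-W(t-\Gamma_1)\ge v\Gamma_1+Q_2(t)-Q_2(t-\Gamma_1)-e .
\]

For the opposite bound we locate the last contact. Insert
$W(t)\ge v\min(t,\Gamma_1)-C$ into (\ref{gap}) and use $K(t)\le1+t$. For
$t\ge\Gamma_2$ this gives
\[
g(t)\ge v\sum_{j\ge1}\min\{(t-j\Gamma_2)^+,\Gamma_1\}-C(2+t)
\ge\gamma v(t-\Gamma_2)-C(2+t).
\]
So the last contact occurs before $\Gamma_2+O(1/v)$. It occurs after
$\Gamma_1-O(1/v)$, because $W(t)\le vt+C$. Applying (\ref{lag}) with
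$P=\Gamma_1$ at that time, and using $v(\epsilon-\gamma)=W_\infty-v\Gamma_1$, we
conclude that
\begin{equation}\label{slepian}
v(\epsilon-\gamma)\longrightarrow
\max_{\Gamma_1\le t\le\Gamma_2}[Q_2(t)-Q_2(t-\Gamma_1)].
\end{equation}
The left side is bounded in modulus by the sum of the oscillations of $Q_1$
and $Q_2$, so moments converge too.

The limit is a periodic version of Slepian's maximum~\cite{Slepian}. To evaluate
it, let $L=\Gamma_2-\Gamma_1\le\Gamma_2/2$. For $0\le s\le L$ put
$y_1(s)=Q_2(s-L)-Q_2(-L)$ and $y_2(s)=Q_2(s)-Q_2(0)$. These are increments over
disjoint arcs of the bridge. Thus $B=y_1-y_2$ is a Brownian motion of variance
$2$ per unit time. It is independent of $\Sigma=y_1(L)+y_2(L)$, which has
variance $2L(1-2L/\Gamma_2)$. The maximum in (\ref{slepian}) equals
\[
\max B-y_1(L)=\tfrac12\,[\,2\max B-B(L)\,]-\tfrac12\Sigma .
\]
Pitman's theorem~\cite{Pitman} states that $2\max_{[0,s]}B-B(s)$ is a
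three-dimensional Bessel process, so the bracket has the law of
$\sqrt{2L}\,\chi$. With $L=(1-\gamma^2)/\gamma$ and $L/\Gamma_2=1-\gamma$ we
obtain (\ref{fast}).

\section*{Exact distribution for the length ratio one half}

Let $\Phi$ be the standard normal distribution function. For $c,r,y>0$ define
$\varrho_0=2c/\sqrt3$, and define $\varrho>0$ and $0<\vartheta<2\pi/3$ by
$r=\varrho\sin\vartheta$ and $y=\varrho\sin(2\pi/3-\vartheta)$. With
$\vartheta_j=\vartheta+4\pi j/3$, put
\[
H(c;r,y)=\sum_{j=0}^2\varrho\sin\vartheta_j\;
e^{-(\varrho_0^2+\varrho^2-2\varrho_0\varrho\cos\vartheta_j)/2}\;
\Phi\Big(2\sqrt{\varrho_0\varrho}\,\cos\frac{\vartheta_j}2\Big).
\]
{\em For $\gamma=\frac12$ and $0<a/2<b<2a$,}
\begin{equation}\label{exact}
\int_a^\infty ve^{-v^2/2}P_v(v'<b)\,dv=\sqrt{\frac8\pi}
\int_0^{\lambda}\!ds\int_0^\infty\!du\;H(\lambda-s+u;\,\lambda'+s+u,\,s),
\end{equation}
{\em where $\lambda=(2b-a)/\sqrt3$ and $\lambda'=(2a-b)/\sqrt3$.}
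Differentiation in $a$ gives the distribution function of $\epsilon$ on the
whole range $[\frac12,2]$ allowed by (\ref{bounds}). It does so for almost every
$v$, and hence determines $P_v$ for all $v$, since $v'$ depends continuously on
$v$.

The difficulty is that the noise seen from the first contact is not thermal,
because it is conditioned on the absence of earlier contacts. We remove this
conditioning by a flux identity that holds for every rational $\gamma$.

Describe the instantaneous state by $S=(g,A_1,A_2)$. Here $A_i$ is the
continuous wave on $[0,\Gamma_i]$, with $A_i(0)=0$, that will reach the facing
end of rod $i$ during the next period. Extend $A_i$ with periodic increments,
and solve (\ref{hard}) for $t\ge0$ with $z=g$ and $Z=A_1-A_2$. The approach
speed is $a(S)=A_1(\Gamma_1)/\Gamma_1-A_2(\Gamma_2)/\Gamma_2$. For
$t\le\Gamma_1$, the state $S_t$ is obtained by updating $g$, removing the parts
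of $A_1,A_2$ on $[0,t]$, and appending the reflected waves $A_1-W$ and $A_2+W$.
This reproduces the memory terms of (\ref{gap}), and $a(S_t)=a(S)-W(t)$.

Let $\mu$ be the product of Lebesgue measure on $g\ge0$ and two Wiener
measures. Under $\mu$, $a$ has the standard normal density $\varphi$ and is
independent of the two bridges, which obey (\ref{noise}).

The measure $\mu$ is invariant, by the argument that gives the output theorem
for Brownian queues~\cite{HW,OY}. Indeed, on $[0,t]$ the sum $A_1+A_2$ is
unchanged, and it is independent of $B=A_2-A_1$. The gap $g+B+W$ is a reflecting
Brownian motion, which is reversible with respect to Lebesgue measure. Its time
reversal has regulator $W(t)-W(t-s)$ and is driven by the reversal of the
outgoing difference $B+2W$. So $g(t)$ and $B+2W$ are again distributed as
Lebesgue times Wiener measure. The same reversal shows that the motion is
invertible.

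Let $P^0_a$ denote the law of $v'$ when we start from $g=0$ and Wiener waves
conditioned on $a(S)=a$. The flux identity is
\begin{equation}\label{flux}
\int_a^\infty ve^{-v^2/2}\,P_v\,dv=e^{-a^2/2}\,P^0_a\qquad(a>0).
\end{equation}
To prove it, take $F$ bounded and continuous, and $\psi$ continuous with
compact support in $(0,\infty)$. Set $f(S)=\psi(a(S))F(v')$ and
\[
I(t)=\int\mu(dS)\int_0^tf(S_s)\,dW(s).
\]
Invariance gives $I(t)=tI(1)$. We evaluate $I(1)$ in two ways.

First let $t\to0$. We have $\int_0^\infty W(t)\,dg=\frac12(\min_{[0,t]}B)^2$,
which has mean $t$. Under this weight the waves on $[0,t]$ are of size
$\sqrt t$, and their remaining increments are still Wiener. At $g=0$ the
function $f$ is continuous in the waves, since the collision ends within a time
$N$. Hence $I(1)=\int\varphi(a)\psi(a)\langle F\rangle_a^0\,da$.

Second, on each trajectory the support of $dW$ has diameter at most $N$. If it
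is nonempty, it has a first point $t_0$, before which the motion is free with
some speed $v$. Here $v>0$, because $0<W_\infty\le vN$. Split $I(1)$ according
to the integer part of $t_0$ and shift each term in time. This gives
\[
I(1)=\int_{0\le t_0<1}\!\mu(dS)\int_{-\infty}^\infty f(S_s)\,dW(s)
=\int_{0\le t_0<1}\!\mu(dS)\,F(v')\int_0^v\psi(a)\,da .
\]
States with $t_0\ge0$ are free incoming states, on which $\mu$ is
$dz\,\varphi(v)\,dv$ times the law of $Q$. A unit shift of time is a shift of
$z$ by $v$. By stationarity, the same splitting therefore gives
$\int dz\,\langle1_{0\le t_0<1}F\rangle=v\langle F\rangle_v$. Comparing the two
expressions for $I(1)$ proves (\ref{flux}), both sides being continuous in $a$.

We now compute $P^0_a$ for $\gamma=\frac12$, where $\Gamma_1=\frac32$ and
$\Gamma_2=N=3$. Measure time in units of $\frac32$ and amplitudes in units of
$\sqrt3$, so that the collision ends by time $2$. For $0\le s\le1$, the
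processes $Z_1(s)=Z(s)$ and $Z_2(s)=Z(1+s)-Z(1)$ are standard Brownian motions.
They have correlation $\frac12$, because they share $A_1$. The conditioning fixes
$\ell:=Z_1(1)+Z_2(1)=\sqrt3\,a$, and the density of $\ell$ at this point is
$e^{-a^2/2}/\sqrt{6\pi}$.

Let $M$ be the running maximum of $Z_1$, and put $\zeta=Z_1(1)$ and
$w=(a+b)/\sqrt3$. By (\ref{hard}), $v'<b$ holds exactly when
\begin{equation}\label{event}
M(1)<w\quad\mbox{and}\quad y(s):=c+M(s)-Z_2(s)>0\ \mbox{ on }[0,1],
\qquad c=w-\zeta .
\end{equation}

For the moment treat $c$ as a constant. Write
$Z_2=\frac12Z_1-\frac{\sqrt3}2\beta$ with $\beta$ an independent Brownian
motion, and let $r=2M-Z_1$. Then $y=c+\frac12r+\frac{\sqrt3}2\beta$. By Pitman's
theorem $r$ is a Bessel process, and given its path, $M(1)$ is uniform on
$[0,r(1)]$~\cite{Pitman,RY}. The Bessel law is the limit, as $x\downarrow0$, of
$r(1)/x$ times the law of Brownian motion started at $x$ and killed at $0$. The
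factor $r(1)$ cancels the uniform density.

On the event that $y$ stays positive, the density of $(M(1),r(1),\beta(1))$ on
$0<M(1)<r(1)$ is therefore the inward normal derivative, at the starting point,
of the Dirichlet heat kernel of the wedge $\{r>0,\,y>0\}$. This wedge has angle
$2\pi/3$. The starting point lies on the face $\vartheta=0$, at distance
$\varrho_0$ from the apex.

The heat kernel at time $1$ on the two-sheeted cover of the plane is the
Sommerfeld--Carslaw function~\cite{Carslaw}
\[
{\cal S}(\vartheta)=\frac1{2\pi}\,
e^{-(\varrho_0^2+\varrho^2-2\varrho_0\varrho\cos\vartheta)/2}\,
\Phi\Big(2\sqrt{\varrho_0\varrho}\,\cos\frac\vartheta2\Big).
\]
By the method of images, the wedge kernel for a source at angle $\vartheta_*$
is $\sum_j[{\cal S}(\vartheta_j-\vartheta_*)-{\cal S}(\vartheta_j+\vartheta_*)]$.
Its normal derivative at $\vartheta_*=0$ is
$-(2/\varrho_0)\sum_j{\cal S}'(\vartheta_j)=H/\pi$. The terms from
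differentiating $\Phi$ drop out, because they are proportional to
$e^{-(\varrho_0+\varrho)^2/2}\sum_j\sin(\vartheta_j/2)=0$. In the variables
$(M(1),r(1),y(1))$ the density is thus $2H/(\sqrt3\pi)$.

The change to the variables $(M(1),\zeta,\ell)$ has Jacobian $1$. The resulting
density is continuous in $c$, and the event is monotone in $c$, so we may now
substitute $c=w-\zeta$. Write $M(1)=\lambda'+s$ and $\zeta=M(1)-u$, and note
that $\lambda+\lambda'=w$ and $\ell-w=\lambda'$. Then
\[
c=\lambda-s+u,\qquad r(1)=\lambda'+s+u,\qquad y(1)=s,
\]
and the constraints become $0<s<\lambda$ and $u>0$. Integrating over $s$ and
$u$, and dividing by the density of $\ell$, we find that
$e^{-a^2/2}P_a^0(v'<b)$ equals the right side of (\ref{exact}). Together with
(\ref{flux}) this completes the proof.

\section*{Many--particle problem}

The bounds (\ref{bounds}) require no assumption on the vibrations. They hold in
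every isolated binary collision of a gas of commensurate rods, with or without
the Markov approximation. For the ratio $\gamma=0.8$ simulated in~\cite{AGZ},
every collision has $\frac18\le\epsilon\le8$, and slow thermal collisions fill
this interval uniformly.

The results also restrict the simplified collision rules that can replace the
true one. The Glauber rule proposed in~\cite{Giese} has the correct stationary
state, but it returns a slow pair to thermal speed in a single collision. The
true rebound speed is of order $v$ for rational $\gamma$ and $v^{1/3+o(1)}$ for
typical $\gamma$. A commensurate pair needs at least $\ln(1/v)/\ln(p+q-1)$
mutual collisions to reach thermal speed by this mechanism.

Some questions remain open. We have no explicit law at intermediate
temperatures for $\gamma\ne\frac12,1$, and none for fast collisions with
$\gamma<\frac12$. The probabilistic results assume that both rods enter the
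collision in equilibrium at the same temperature. We have not derived this
assumption from the dynamics of repeated collisions.

\end{document}
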